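\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathcal W}
\newcommand{\V}{\mathcal V}
\newcommand{\X}{\mathcal X}
\newcommand{\ua}{{\underline\alpha}}
\newcommand{\ut}{{\underline t}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}

\title[Tensor freeness for dependent local unitaries]{Asymptotic tensor freeness\\ for arbitrarily dependent local unitaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nechita and Park proved that independent, local unitary invariant families of random matrices on $(\mathbb C^N)^{\otimes r}$, taken with their partial transposes, are asymptotically tensor free. Their hypothesis amounts to rotating the $r$ tensor legs by independent Haar unitaries. We prove that, for families closed under adjoints, no assumption on the joint law of the legs is needed. It suffices that the unitaries acting on each single leg be Haar distributed, or merely have density at most $\exp(N^{1+o(1)})$ with respect to the Haar measure. The exponent $1$ is optimal for every $r\ge2$. In particular, invariance under the diagonal action $U\otimes\cdots\otimes U$ already implies asymptotic tensor freeness. The proof combines norm estimates for open trace invariants with an entropic decomposition of an arbitrary coupling.
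\end{abstract}

\maketitle

\section{Introduction}

Voiculescu's theorem \cite{Voi} says that large matrices become free after conjugation by independent Haar unitaries. For matrices acting on a tensor product $(\mathbb C^N)^{\otimes r}$, the natural changes of basis are the \emph{local unitaries} $U_1\otimes\cdots\otimes U_r$. They preserve much more than the spectrum, so the limit of locally rotated matrices has to be described by a larger family of moments, the \emph{tensor trace invariants}.

Several theories of freeness for tensors have been proposed. Kunisky, Moore and Wein \cite{KMW} and Bonnin and Bordenave \cite{BB} treat orthogonally invariant tensors, taking the orthogonal invariants as moments. Collins, Gurau and Lionni \cite{CGL} treat local unitary invariant (LUI) tensors. Nechita and Park \cite{NP} introduced the \emph{tensor freeness} considered here, and proved it asymptotically for independent LUI families together with their partial transposes. Buc-d'Alch\'e and Lionni \cite{BL} have since extended tensor freeness of LUI families to all orders of fluctuations.

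The results of \cite{CGL,NP,BL} rely on integrating over each leg separately. This is impossible when the legs are dependent, as in $U\otimes U$, $U\otimes\bar U$ or $U\otimes U^{\top}$. Collins, Gaudreau Lamarre and Male \cite{CGM} proved ordinary asymptotic freeness for such unitaries themselves. We ask what they do to arbitrary matrices with a limit tensor distribution. Already for $U\otimes U$, the Weingarten formula produces contractions between different legs, which are not part of the tensor distribution. For a general joint law there is no integration formula, and the law is typically singular with respect to the product of the Haar measures.

Our main result says that the joint law plays no role. We write $X^{\ut}$, $\ut\in\{\mathrm{id},\top\}^r$, for the partial transposes of $X$. The remaining terminology is recalled in Section~\ref{sec:back}.

\begin{theorem}[Tensor freeness for dependent legs]\label{thm:main}
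Let $\W_N^{(1)},\dots,\W_N^{(L)}$ be independent families of random matrices in $M_N(\mathbb C)^{\otimes r}$. Suppose that each is closed under adjoints, converges in tensor distribution and has the tensor factorization property. Let $g^{(i)}=g^{(i)}_1\otimes\cdots\otimes g^{(i)}_r$ be random local unitaries, and put $\V_N^{(i)}=g^{(i)}\W_N^{(i)}g^{(i)*}$. Let $0\le\Lambda_N\le N^{1+o(1)}$ be deterministic, and assume:
\begin{quote}
for each $s\in[r]$ separately, the conditional law of $(g_s^{(1)},\dots,g_s^{(L)})$ given the families $\W_N^{(i)}$ has density at most $e^{\Lambda_N}$ with respect to the Haar measure on $U(N)^L$.
\end{quote}
\begin{enumerate}
\item The $L$ families $\bigcup_{\ut}(\V_N^{(i)})^{\ut}$ are asymptotically tensor free. For every $\eta>0$, their expected joint tensor moments differ from those obtained with $rL$ independent Haar unitaries by $O(N^{-1/2+\eta})$, and by $O(N^{-1+\eta})$ if $\Lambda_N=0$.
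\item Suppose also that the limit tensor free cumulants $\kappa_\ua$ of each $\W_N^{(i)}$ vanish unless $\alpha_1=\dots=\alpha_r$. Then the $2^rL$ families $(\V_N^{(i)})^{\ut}$ are asymptotically free and asymptotically tensor free.
\item For $r\ge2$ and $\eps>0$, assertion (1) is false with $\Lambda_N=N^{1+\eps}$, even for independent legs and without partial transposes.
\end{enumerate}
\end{theorem}

For example, one may take $g^{(1)}=U\otimes V$ and $g^{(2)}=V\otimes U$ with $U,V$ independent Haar unitaries. More generally, the unitaries on the second leg may be any measure-preserving function of those on the first, chosen with knowledge of the matrices $\W_N^{(i)}$. The threshold in (3) is specific to tensors. For $r=1$ and matrices of bounded norm, concentration of measure allows any $\Lambda_N=o(N^2)$.

In terms of distributional symmetries, we obtain the following.

\begin{corollary}[Smaller invariance groups]\label{cor:groups}
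Let $\W_N^{(1)},\dots,\W_N^{(L)}$ be as in Theorem~\ref{thm:main}. Let $G_N\subseteq U(N)^r$ be a closed subgroup whose projection to each factor contains a conjugate of $I_{k_N}\oplus SU(N-k_N)$, where $k_N\le N^{o(1)}$. If the law of each family is invariant under conjugation by $G_N$, then (1) and (2) hold with $\V_N^{(i)}=\W_N^{(i)}$. This applies in particular to invariance under $U^{\otimes j}\otimes\bar U^{\otimes(r-j)}$, for any fixed $0\le j\le r$.

For $r\ge2$ and $G_N=(I_{k_N}\oplus SU(N-k_N))^r$, the condition $k_N\le N^{o(1)}$ is necessary.
\end{corollary}

For families closed under adjoints, \cite[Theorem 1.1]{NP} is the case $G_N=U(N)^r$; indeed, unitarily invariant families satisfy the cumulant condition in (2). Closure under adjoints is automatic for Hermitian matrices. It is not assumed in \cite{NP}, but it cannot be dropped here (Remark~\ref{rmk:adjoint}).

The proof has two ingredients.
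\begin{itemize}
\item We bound trace invariants with some wires cut open, in the partition norms used by Lata\l a \cite{Lat}, by closed trace invariants. The method is repeated Cauchy--Schwarz by reflection, as for graph norms \cite{CL}. Collins and Yuan \cite{CY} use mirror diagrams to bound open invariants under a different hypothesis, namely bounded operator norms.
\item We write any coupling as a mixture of measures with small cumulants, at a small cost in entropy. Replacing each piece by the product of its marginals gives a new coupling that is much closer to independence, and we iterate. Entropy-efficient decompositions into concentrated measures appear in the work of Austin \cite{Aus} and Eldan \cite{Eld}. The functional we minimize is that of the information bottleneck \cite{TPB}, and the link between its convexity and maximal correlation is known \cite{AGKN}.
\end{itemize}

Section~\ref{sec:back} collects background. Sections~\ref{sec:open} and~\ref{sec:dec} develop the two ingredients, and Section~\ref{sec:decouple} combines them into a decoupling theorem for general concentrated marginals. Section~\ref{sec:free} derives asymptotic tensor freeness, and Section~\ref{sec:sharp} contains the counterexamples.

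\section{Background on tensor freeness and entropy}\label{sec:back}

We write $\|\cdot\|_2$ for the unnormalized Euclidean (Hilbert--Schmidt) norm of vectors, matrices and tensors, and $\|\cdot\|$ for the operator norm. Dependence on $N$ is usually suppressed. For random variables $Z$ and numbers $\zeta>0$,
\[
Z\prec\zeta\quad\text{means}\quad \|Z\|_{L^q}=O(N^\eta\zeta)\ \text{ for all }q<\infty,\ \eta>0 .
\]
All asymptotic statements in Sections~\ref{sec:open}--\ref{sec:decouple} may be read along any infinite set of dimensions $N$.

\subsection{Tensor trace invariants}
Draw a matrix in $M_N(\mathbb C)^{\otimes r}$ as a box with one input and one output of each \emph{colour} $s\in[r]$. For $\ua=(\alpha_1,\dots,\alpha_r)\in S_p^r$, join by a \emph{wire} the $s$-th input of the $j$-th box to the $s$-th output of the $\alpha_s(j)$-th box. Contracting the wires gives $\Tr_\ua(X_1,\dots,X_p)$. We put $\tr_\ua=N^{-\#\ua}\Tr_\ua$, where $\#\ua$ is the total number of cycles of $\alpha_1,\dots,\alpha_r$. A product of such invariants is again one, and
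\begin{equation}\label{eq:basic}
\overline{\tr_\ua(X_1,\dots,X_p)}=\tr_{\ua^{-1}}(X_1^*,\dots,X_p^*),\qquad
|\tr_\ua(X_1,\dots,X_p)|\le N^{pr/2}\prod_j\|X_j\|_2 .
\end{equation}

A family \emph{converges in tensor distribution} if every $\E\tr_\ua$ of its elements has a limit $\varphi_\ua$. It has the \emph{tensor factorization property} if the expectation of a product of two invariants is the product of their expectations up to $o(1)$. The \emph{tensor free cumulants} are defined by $\varphi_\ua=\sum_{\underline\beta\le\ua}\kappa_{\underline\beta}$. Here $\underline\beta\le\ua$ means that each $\beta_s$ lies on a geodesic from the identity to $\alpha_s$ for the transposition metric.

Families are \emph{asymptotically tensor free} if their union has the two properties above, and $\kappa_\ua$ vanishes whenever the $\alpha_s$ generate a transitive group and the arguments do not all come from one family. We use the following results.

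\begin{theorem}[{\cite[Theorem 8.8, Propositions 4.3 and 6.2]{NP}}]\label{thm:NP}
\leavevmode
\begin{enumerate}
\item Let $\W_N^{(1)},\dots,\W_N^{(L)}$ be independent LUI families that converge in tensor distribution and have the tensor factorization property. Then the $L$ families $\bigcup_\ut(\W_N^{(i)})^\ut$ are asymptotically tensor free.
\item Let the families be independent and unitarily invariant, with ordinary moments that converge and factorize. Then the $2^rL$ families $(\W_N^{(i)})^\ut$ are asymptotically free and tensor free. The limit of each $\W_N^{(i)}$ has $\kappa_\ua=0$ unless $\alpha_1=\dots=\alpha_r$.
\item For any tensor distribution with this vanishing property, the $\kappa_{\alpha,\dots,\alpha}$ are the ordinary free cumulants.
\end{enumerate}
\end{theorem}

\subsection{Relative entropy and concentration}
Let $D(\cdot\|\cdot)$ denote relative entropy. It is jointly convex and decreases when passing to marginals. If $\mu=\int\nu\,d\Theta(\nu)$, then for every probability measure $\lambda$ and event $\mathcal B$,
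\begin{gather}
\int D(\nu\|\lambda)\,d\Theta=\int D(\nu\|\mu)\,d\Theta+D(\mu\|\lambda),\label{eq:comp}\\
\mu(\mathcal B)\log\frac1{\lambda(\mathcal B)}\le D(\mu\|\lambda)+\log2.\label{eq:fano}
\end{gather}

A probability measure $\lambda$ on a Euclidean space satisfies Talagrand's inequality $T_2(c)$ if $W_2(\nu,\lambda)^2\le c\,D(\nu\|\lambda)$ for all $\nu$, where $W_2$ is the quadratic Wasserstein distance. We need the following standard facts; see \cite{GL}. The inequality passes to products with the same constant, and to images under $M$-Lipschitz maps with constant $M^2c$. It implies
\begin{equation}\label{eq:marton}
\operatorname{dist}(A,A')\le\sqrt{c\log(1/\lambda(A))}+\sqrt{c\log(1/\lambda(A'))}
\end{equation}
for Borel sets $A,A'$. It also implies the Poincar\'e inequality $\Var_\lambda f\le c\,\E_\lambda\|\nabla f\|_2^2$, and hence
\begin{equation}\label{eq:Lq}
\|f-\E_\lambda f\|_{L^q(\lambda)}\le C_q\sqrt c\,\big\|\|\nabla f\|_2\big\|_{L^q(\lambda)},\qquad q\ge2 .
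\end{equation}
The Haar measures on $U(N)$ and $SO(N)$ satisfy $T_2(K/N)$ with an absolute constant $K$. This follows from their logarithmic Sobolev inequalities \cite[Chapter 5]{Mec} and the Otto--Villani theorem \cite{OV}.

\section{Norm estimates for open trace invariants}\label{sec:open}

The following setting is in force until the end of Section~\ref{sec:decouple}. Fix $n$, and let $X_1,\dots,X_n\in M_N(\mathbb C)^{\otimes r}$ be deterministic. Let $\X=(U(N)^n)^r$. We write a point of $\X$ as $x=(x_1,\dots,x_r)$ with $x_s=(u_{1,s},\dots,u_{n,s})$, and set
\[
u_j=u_{j,1}\otimes\cdots\otimes u_{j,r},\qquad Y_j=u_jX_ju_j^* .
\]

\begin{definition}
An \emph{observable} is a function $\Phi(x)=\tr_\ua(Z_1,\dots,Z_p)$, where $\ua$ and the letters $Z_l\in\{Y_j,Y_j^*:j\in[n]\}$ do not depend on $N$. A wire of $\Phi$ is \emph{active} if it joins two letters with different indices $j$. The \emph{degree} $\deg\Phi$ is the number of active wires.
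\end{definition}

If $\Phi$ is an observable, then $|\Phi|^{2q}$ is an observable of degree $2q\deg\Phi$ for each integer $q\ge1$.

Move the unitaries from the boxes onto the wires. They cancel on inactive wires, while an active wire $e$ of colour $s$ carries a matrix $w_e=u_{j,s}^*u_{j',s}$. Thus $\Phi$ is a multilinear form in the matrices $w_e$. Each $w_e$ is a component of
\[
w(x)=\big(u_{j,s}^*u_{j',s}\big)_{s\in[r],\ j,j'\in[n]}\in V=V_1\oplus\dots\oplus V_r,\qquad V_s=M_N(\mathbb C)^{n^2}.
\]
We regard $V$ as a real Euclidean space of dimension $O(N^2)$. The map $w$ has Lipschitz constant $O(1)$, and its $V_s$-component depends only on $x_s$.

For a set $S$ of active wires, let $\Phi_S(x)$ be the linear form on $M_N(\mathbb C)^{\otimes S}$ obtained by leaving the arguments $w_e$, $e\in S$, unspecified. In particular $\Phi_\emptyset=\Phi$. For a partition $\pi$ of $S$, put
\[
\|\Phi_S\|_\pi=\sup\Big\{\Big|\Phi_S\Big(\bigotimes_{B\in\pi}Z_B\Big)\Big|:\ Z_B\in M_N(\mathbb C)^{\otimes B},\ \|Z_B\|_2\le1\Big\}.
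\]
Let $t(S)$ be the number of cycles of $\ua$ containing a wire of $S$. The \emph{successor} of $e\in S$ is the next wire of $S$ along its cycle, possibly $e$ itself. Let $\ell(\pi)$ be the number of $e\in S$ lying in the same block as their successor.

\begin{lemma}\label{lem:open}
Let $\Phi$ be an observable of degree $k$, and let $S\ne\emptyset$ be a set of active wires.
\begin{enumerate}
\item There is an observable $\Psi$ of degree $2(k-|S|)$ such that $\|\Phi_S\|_2^2=N^{|S|-2t(S)}\Psi$.
\item Let $a\ge0$, and let $x$ be random with $\Psi\prec N^{a\deg\Psi}$ for every observable $\Psi$. Then for every partition $\pi$ of $S$,
\[
\|\Phi_S\|_\pi\prec N^{a(k-|S|)-t(S)+\ell(\pi)/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
An \emph{open diagram} consists of boxes $Y_j,Y_j^*$ and of some wires, each joining an input to an output of the same colour. The unused inputs and outputs are its \emph{free ends}. Following each colour through the boxes decomposes the diagram into cycles and \emph{arcs}, each arc having two free ends. The complex conjugate of the contracted tensor $T$ is given by the \emph{mirror diagram}, in which boxes are replaced by their adjoints and wires are reversed. Joining a free end to its mirror image creates a legitimate wire, and this wire is inactive.

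Replacing $w_e=u_{j,s}^*u_{j',s}$ by a matrix $Z$ is the same as inserting $u_{j,s}Zu_{j',s}^*$ on the wire $e$ of the diagram with boxes $Y_j,Y_j^*$. This substitution is an isometry. So, for the norms considered, $N^{\#\ua}\Phi_S$ may be identified with the open diagram obtained by cutting the wires in $S$. That diagram has $\#\ua-t(S)$ cycles, $|S|$ arcs and $k-|S|$ active wires. Joining all its free ends to their mirror images turns each arc into a cycle, which proves (1).

For (2), consider any open diagram whose free ends are partitioned into \emph{nodes}. Let $\|T\|_{\rm inj}$ be the largest modulus of the contraction of $T$ with a tensor product of unit vectors, one for each node. Suppose the diagram has $c$ cycles, $h$ active wires, and $\ell$ \emph{internal} arcs, meaning arcs with both ends in one node. We claim that
\begin{equation}\label{eq:inj}
\|T\|_{\rm inj}\prec N^{c+\ell/2+ah}.
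\end{equation}
Assertion (2) follows by taking one node for each block of $\pi$.

Divide the nodes into $\chi\ge2$ classes, possibly empty, so that no arc joins two different nodes of one class. We argue by induction on $\chi$.

If $\chi=2$, view $T$ as a matrix $M$ whose rows and columns are indexed by the free ends of the two classes. Then $\|T\|_{\rm inj}^{2q}\le\Tr(MM^*)^q$. The right side is a closed diagram made of $q$ copies of $T$ and $q$ mirror copies, with $2qh$ active wires. Each cycle of $T$ gives $2q$ cycles, each internal arc gives $q$ cycles, and each of the remaining arcs gives one cycle. If there are $m$ remaining arcs, the hypothesis yields
\[
\|T\|_{\rm inj}\prec N^{c+\ell/2+ah+m/(2q)}.
\]
As $q$ is arbitrary, \eqref{eq:inj} follows.

If $\chi\ge3$, join $T$ to its mirror along all free ends of the last class. Call the result $T'$; its nodes are the other nodes of $T$ and their mirror images. By Cauchy--Schwarz, $\|T\|_{\rm inj}^2\le\|T'\|_{\rm inj}$. If $\ell_0$ internal arcs belong to the last class, the parameters of $T'$ are
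\[
c'=2c+\ell_0,\qquad \ell'=2(\ell-\ell_0),\qquad h'=2h,
\]
so $c'+\ell'/2+ah'=2(c+\ell/2+ah)$. Every new arc joins a node to its own mirror image. Place the mirror image of a node of class $i$ in class $i+1$ modulo $\chi-1$. This is an admissible division of the nodes of $T'$ into $\chi-1$ classes, and the induction hypothesis gives \eqref{eq:inj}.
\end{proof}

\section{Decomposition into regular measures}\label{sec:dec}

Let $Z$ be a standard Gaussian vector in $V$ and let $\sigma>0$. For a probability measure $\nu$ on $\X$, let $\nu^\sigma$ be the law of $\xi=w(x)+\sigma Z$, where $x\sim\nu$ is independent of $Z$. We write $\nu_s$ for the law of $x_s$, and $\hat\nu=\nu_1\otimes\cdots\otimes\nu_r$.

\begin{definition}
The measure $\nu$ is \emph{$\sigma$-regular} if $\Var f(\xi)\le2\sigma^2\,\E\|\nabla f(\xi)\|_2^2$ for all polynomials $f$ on $V$.
\end{definition}

Poincar\'e inequalities pass to marginals and to products. Hence $\hat\nu$ is $\sigma$-regular whenever $\nu$ is.

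\begin{proposition}\label{prop:dec}
Let $\mu$ be a probability measure on $\X$ and let $\sigma>0$. There is a decomposition $\mu=\int\nu\,d\Theta(\nu)$ such that $\Theta$-almost every $\nu$ is $\sigma$-regular and, for every probability measure $\lambda$ on $\X$,
\begin{equation}\label{eq:cost}
\int D(\nu\|\mu)\,d\Theta\le \frac{C}{\sigma^2}\int W_2(\nu,\lambda)^2\,d\Theta .
\end{equation}
The constant $C$ depends only on $n$.
\end{proposition}

\begin{proof}
On the compact space of probability measures on $\X$, consider
\[
J(\nu)=\tfrac12D(\nu\|\mu)-D(\nu^\sigma\|\mu^\sigma).
\]
The first term is nonnegative and lower semicontinuous. The second is continuous and bounded. Indeed, $w$ is bounded, so $|\log(d\nu^\sigma/d\mu^\sigma)|$ grows at most linearly, uniformly in $\nu$, and dominated convergence applies. The measures $\Theta$ with barycentre $\mu$ form a compact set, so one of them minimizes $\int J\,d\Theta$.

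Comparing with the point mass at $\mu$ gives $\int J\,d\Theta\le0$. Together with \eqref{eq:comp}, this shows
\[
\int D(\nu\|\mu)\,d\Theta\le2\int D(\nu^\sigma\|\mu^\sigma)\,d\Theta\le2\int D(\nu^\sigma\|\lambda^\sigma)\,d\Theta .
\]
For any coupling $(x,x')$ of $\nu$ and $\lambda$, joint convexity gives $D(\nu^\sigma\|\lambda^\sigma)\le\E\|w(x)-w(x')\|_2^2/(2\sigma^2)$. This proves \eqref{eq:cost}.

To prove regularity, let $\psi$ run through a countable dense set of real continuous functions on $\X$. For small rational $\tau>0$, put $\nu_\pm=(1\pm\tau(\psi-\E_\nu\psi))\nu$. The Borel set of those $\nu$ with $J(\nu_+)+J(\nu_-)<2J(\nu)$ is $\Theta$-null. Otherwise, splitting each such $\nu$ equally into $\nu_+$ and $\nu_-$ would lower $\int J\,d\Theta$. So almost every $\nu$ satisfies, for all these $\psi$ and $\tau$,
\[
0\le\frac{J(\nu_+)+J(\nu_-)}2-J(\nu)=\frac{\tau^2}2\Big(\frac12\Var\psi(x)-\Var\E[\psi(x)\mid\xi]\Big)+O(\tau^3),
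\]
where $x\sim\nu$. The expansion follows from \eqref{eq:comp} and $d\nu_\pm^\sigma/d\nu^\sigma=1\pm\tau\,\E[\psi-\E_\nu\psi\mid\xi]$.

Thus $\psi\mapsto\E[\psi(x)\mid\xi]$ has norm at most $2^{-1/2}$ on the centred functions in $L^2(\nu)$. The same holds for its adjoint, that is, $\Var\E[f(\xi)\mid x]\le\frac12\Var f(\xi)$. The law of total variance and the Gaussian Poincar\'e inequality now give
\[
\Var f(\xi)\le2\,\E\Var(f(\xi)\mid x)\le2\sigma^2\,\E\|\nabla f(\xi)\|_2^2.\qedhere
\]
\end{proof}

Regularity is a property of the smoothed vector $\xi$, but it controls polynomials of $w$ itself. The iteration of the Poincar\'e inequality used below is standard; compare \cite{AW}.

\begin{lemma}\label{lem:reg}
Let $\nu$ be $\sigma$-regular and let $w=w(x)$ with $x\sim\nu$.
\begin{enumerate}
\item For every polynomial $f$ on $V$ with values in a Euclidean space,
\[
\E\|f(w)-\E f(w)\|_2^2\le\sum_{j\ge1}(2\sigma^2)^j\,\|\E\nabla^jf(w)\|_2^2 .
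\]
\item For $j\ge2$, the $j$-th classical cumulant tensor $K_j\in V^{\otimes j}$ of $w$ satisfies $\|K_j\|_2\le C_jN\sigma^j$, where $C_j$ depends only on $j,n,r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The polynomial $\tilde f=e^{-\sigma^2\Delta/2}f$ satisfies $f(w)=\E[\tilde f(\xi)\mid x]$ and $\E\nabla^j\tilde f(\xi)=\E\nabla^jf(w)$. Summing variances over coordinates, we get
\[
\Var f(w)\le\Var\tilde f(\xi)\le2\sigma^2\big(\|\E\nabla\tilde f(\xi)\|_2^2+\Var\nabla\tilde f(\xi)\big).
\]
Iterating the second inequality proves (1).

(2) Define the symmetric Appell tensors $A_j(w)$ by
\[
\frac{e^{\langle y,w\rangle}}{\E e^{\langle y,w\rangle}}=\sum_{j\ge0}\frac1{j!}\langle A_j(w),y^{\otimes j}\rangle .
\]
Multiplying by $w$ and taking expectations gives $K_{j+1}=\E[w\otimes A_j(w)]$. Let $T\in V^{\otimes j}$ be symmetric, with $j\ge1$, and put $f=\langle T,A_j\rangle$. Differentiating the generating function in $w$ shows that $\E\nabla^if=0$ for $0\le i<j$, while $\nabla^jf=j!\,T$. By (1), for every unit vector $v\in V$,
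\[
|\langle K_{j+1},v\otimes T\rangle|=|\operatorname{Cov}(\langle v,w\rangle,f(w))|\le j!\,(\sqrt2\sigma)^{j+1}\|T\|_2 .
\]
Take the supremum over unit tensors $T$, and sum the squares over an orthonormal basis of $V$. Since $\dim V=O(N^2)$, this proves (2).
\end{proof}

\section{Decoupling of the tensor legs}\label{sec:decouple}

Call two probability measures on $U(N)^n$ \emph{$\rho$-close} if they have a coupling $(y,y')$ with $\mathbb P(\|y-y'\|_2>\rho)\le e^{-N}$.

\begin{theorem}[Decoupling]\label{thm:dec}
Let $\lambda_1,\dots,\lambda_r$ be probability measures on $U(N)^n$ satisfying $T_2(K/N)$ for a constant $K$, and let $\lambda=\lambda_1\otimes\cdots\otimes\lambda_r$. Suppose that every observable satisfies $\Phi\prec1$ under $\lambda$, and put $m_\Phi=\E_\lambda\Phi$. Let $\mu$ be a probability measure on $\X$.
\begin{enumerate}
\item If $\mu_s=\lambda_s$ for all $s$, then $\Phi-m_\Phi\prec N^{-1}$ under $\mu$ for every observable $\Phi$.
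\item If each $\mu_s$ is $\rho_N$-close to $\lambda_s$, with $\rho_N\le N^{o(1)}$, then $\Phi-m_\Phi\prec N^{-1/2}$ under $\mu$ for every observable $\Phi$.
\end{enumerate}
\end{theorem}

For the proof, fix $a>0$ and put $\sigma=N^{a-1/2}$. A sequence $\nu$ of probability measures on $\X$ is \emph{$a$-good} if, for every observable $\Phi$ and every rational $\eta>0$, the $\nu$-probability of the event
\begin{equation}\label{eq:bad}
\big\{|\Phi-m_\Phi|>N^{a\deg\Phi-1+\eta}\big\}
\end{equation}
tends to $0$. The next lemma restores the dependence between the legs of a regular measure. It does so without increasing $a$, which is what allows it to be applied about $1/a$ times.

\begin{lemma}\label{lem:step}
If $\nu$ is $\sigma$-regular and $\hat\nu$ is $a$-good, then $\nu$ is $a$-good.
\end{lemma}

\begin{proof}
Let $\Phi$ be an observable of degree $k$. The $j$-th derivative of $\Phi_S$ in $w$ is a sum of boundedly many tensors $\Phi_{S'}$, with $S'\supset S$ and $|S'\setminus S|=j$, composed with coordinate projections. By Lemma~\ref{lem:reg}(1), under either $\nu$ or $\hat\nu$,
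\begin{equation}\label{eq:sd}
\sigma^{|S|}\big(\E\|\Phi_S-\E\Phi_S\|_2^2\big)^{1/2}\le C\sum_{S'\supsetneq S}\sigma^{|S'|}\|\E\Phi_{S'}\|_2 .
\end{equation}

\emph{Step 1: moments under $\hat\nu$.} For every observable $\Psi$ and $\eta>0$, we have $|\Psi|\le N^{a\deg\Psi+\eta}$ with $\hat\nu$-probability tending to $1$. By Lemma~\ref{lem:open}(1), for $S\ne\emptyset$ we then have
\[
\sigma^{|S|}\|\Phi_S\|_2\le N^{ak-t(S)+\eta}\le N^{ak-1+\eta}
\]
with $\hat\nu$-probability tending to $1$. By Chebyshev's inequality, $\Phi_S$ lies within two standard deviations of its mean with probability at least $3/4$. For large $N$ these two events intersect. Hence \eqref{eq:sd} and downward induction on $|S|$ give
\[
\sigma^{|S|}\|\E_{\hat\nu}\Phi_S\|_2\prec N^{ak-1}\qquad(S\ne\emptyset).
\]
The same argument for $S=\emptyset$, applied to $\Phi-m_\Phi$, gives
\begin{equation}\label{eq:hat}
\E_{\hat\nu}\Phi-m_\Phi\prec N^{ak-1}.
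\end{equation}
Applying \eqref{eq:hat} to the observables $|\Psi|^{2q}$ shows that $\Psi\prec N^{a\deg\Psi}$ under $\hat\nu$ for every $\Psi$. So Lemma~\ref{lem:open}(2) is available under $\hat\nu$.

\emph{Step 2: comparison of $\nu$ and $\hat\nu$.} For a set $B$ of active wires, let $K_B\in M_N(\mathbb C)^{\otimes B}$ be the joint cumulant tensor of $(w_e)_{e\in B}$ under $\nu$. Call $B$ \emph{mixed} if it contains two colours. Under $\hat\nu$ the cumulants of mixed sets vanish, and the others are unchanged. Separating the mixed blocks in the moment-cumulant formula therefore gives
\begin{equation}\label{eq:expand}
\E_\nu\Phi-\E_{\hat\nu}\Phi=\sum_{S\ne\emptyset}\ \sum_\pi\ \E_{\hat\nu}\,\Phi_S\Big(\bigotimes_{B\in\pi}K_B\Big),
\end{equation}
where $\pi$ runs over the partitions of $S$ into mixed blocks. Lemma~\ref{lem:reg}(2) gives $\|K_B\|_2\le CN^{1+(a-1/2)|B|}$. By Lemma~\ref{lem:open}(2), the term indexed by $(S,\pi)$ is
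\[
\prec N^{ak-t(S)+\#\pi-(|S|-\ell(\pi))/2},
\]
where $\#\pi$ is the number of blocks.

Count the pairs consisting of a block and a cycle of $\ua$ that meet. A mixed block meets at least two cycles, so there are at least $2\#\pi$ pairs, and $t(S)\ge2$. On the other hand, a cycle meeting $j\ge2$ blocks contains at least $j$ wires of $S$ whose successor lies in another block. At most $t(S)$ cycles meet exactly one block. Hence
\[
2\#\pi\le|S|-\ell(\pi)+t(S).
\]
Each term of \eqref{eq:expand} is thus $\prec N^{ak-t(S)/2}\le N^{ak-1}$. With \eqref{eq:hat}, this yields
\begin{equation}\label{eq:mean}
\E_\nu\Phi-m_\Phi\prec N^{ak-1}.
\end{equation}

\emph{Step 3: concentration under $\nu$.} Applied to $|\Psi|^{2q}$, estimate \eqref{eq:mean} shows that $\Psi\prec N^{a\deg\Psi}$ under $\nu$ for every observable. Lemma~\ref{lem:open}(1) then gives $\sigma^{|S|}\|\Phi_S\|_2\prec N^{ak-1}$ under $\nu$ for $S\ne\emptyset$. By \eqref{eq:sd}, the standard deviation of $\Phi$ under $\nu$ is $\prec N^{ak-1}$. Chebyshev's inequality and \eqref{eq:mean} finish the proof.
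\end{proof}

\begin{lemma}\label{lem:iterate}
If $D(\mu_s\|\lambda_s)=O(\log N)$ for every $s$, then $\mu$ is $a$-good.
\end{lemma}

\begin{proof}
\emph{Step 1: measures of small entropy.} Under $\lambda$, the vector $w$ satisfies $T_2(C/N)$, and $\|\nabla_w\Phi\|_2\prec N^{-1/2}$ by Lemma~\ref{lem:open}(1). By \eqref{eq:Lq}, $\Phi-m_\Phi\prec N^{-1}$ under $\lambda$. So the $\lambda$-probability of each event \eqref{eq:bad} decays faster than any power of $N$. By \eqref{eq:fano}, every sequence of measures with relative entropy $O(\log N)$ with respect to $\lambda$ is $a$-good.

\emph{Step 2: reducing the entropy.} Decompose $\mu=\int\nu\,d\Theta$ as in Proposition~\ref{prop:dec}, and set
\[
\mu'=\int\hat\nu\,d\Theta,\qquad I=\int D(\nu\|\mu)\,d\Theta .
\]
The measure $\mu'$ has the same marginals as $\mu$. Since $\X$ has diameter $O(\sqrt N)$, inequality \eqref{eq:cost} gives $I\le CN^2$. Since $\lambda$ satisfies $T_2(K/N)$, \eqref{eq:cost} and \eqref{eq:comp} also give $I\le CN^{-2a}(I+D(\mu\|\lambda))$. For large $N$ the first term on the right can be absorbed. By convexity, \eqref{eq:comp} and monotonicity under marginals,
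\begin{align}
D(\mu'\|\lambda)&\le\sum_s\int D(\nu_s\|\lambda_s)\,d\Theta\le rI+\sum_sD(\mu_s\|\lambda_s)\notag\\
&\le C\min\big\{N^2,\ N^{-2a}D(\mu\|\lambda)\big\}+O(\log N).\label{eq:contract}
\end{align}

\emph{Step 3: if $\mu'$ is $a$-good, so is $\mu$.} Enumerate the countably many events \eqref{eq:bad} as $\mathcal B_1,\mathcal B_2,\dots$, and put $\beta(\nu)=\sum_j2^{-j}\nu(\mathcal B_j)$. A sequence is $a$-good exactly when $\beta$ tends to $0$.

Suppose that $\beta(\mu')\to0$, but $\beta(\mu)\ge2\delta>0$ along a subsequence. Then $\beta(\nu)\ge\delta$ with $\Theta$-probability at least $\delta$. By Markov's inequality, $\beta(\hat\nu)\le2\beta(\mu')/\delta$ with $\Theta$-probability at least $1-\delta/2$. So along the subsequence we can choose $\sigma$-regular measures $\nu$ with $\beta(\nu)\ge\delta$ and $\beta(\hat\nu)\to0$. This contradicts Lemma~\ref{lem:step}.

Now apply the map $\mu\mapsto\mu'$ a total of $1+\lceil1/a\rceil$ times. By \eqref{eq:contract}, the last measure has relative entropy $O(\log N)$ with respect to $\lambda$, so it is $a$-good by Step 1. Applying Step 3 the same fixed number of times shows that $\mu$ is $a$-good.
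\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
(1) Fix $\Phi$ and $\eta>0$, and let $\mathcal B=\{|\Phi-m_\Phi|>N^{-1+\eta}\}$. Suppose that $\mu(\mathcal B)\ge N^{-C}$ along a subsequence. The marginals of $\mu(\,\cdot\mid\mathcal B)$ then have density at most $N^C$ with respect to the $\lambda_s$. By Lemma~\ref{lem:iterate}, this conditional measure is $a$-good for every $a>0$, which is impossible once $a\deg\Phi<\eta$. Hence $\mu(\mathcal B)$ decays faster than any power of $N$.

The numbers $\tr(X_jX_j^*)$ are observables, so \eqref{eq:basic} bounds $|\Phi|$ everywhere by a power of $N$. It follows that $\Phi-m_\Phi\prec N^{-1}$.

(2) Draw $x\sim\mu$. For each $s$, draw $x_s'$ conditionally on $x_s$ according to the given coupling. Then $x_s'\sim\lambda_s$, so (1) applies to $x'$. In particular, Lemma~\ref{lem:open}(2) applies to $x'$ with $a=0$. The differences $\Delta_e=w_e(x)-w_e(x')$ satisfy $\|\Delta_e\|_2\prec1$, and
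\[
\Phi(x)-\Phi(x')=\sum_{S\ne\emptyset}\Phi_S(x')\Big(\bigotimes_{e\in S}\Delta_e\Big).
\]
The partition $\pi$ of $S$ into singletons has $\ell(\pi)\le t(S)$. By H\"older's inequality, each term is therefore $\prec N^{-t(S)/2}\le N^{-1/2}$.
\end{proof}

\section{Asymptotic tensor freeness for dependent local unitaries}\label{sec:free}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
A given tensor moment involves finitely many matrices. We have
\[
\big(g^{(i)}Xg^{(i)*}\big)^\ut=uX^\ut u^*,\qquad u=u_1\otimes\cdots\otimes u_r,
\]
where $u_s=g_s^{(i)}$ if $t_s=\mathrm{id}$, and $u_s=\overline{g_s^{(i)}}$ if $t_s=\top$. After conditioning on the families $\W_N^{(i)}$, we are thus in the setting of Section~\ref{sec:open}. The $X_j$ are partial transposes of elements of these families, and $x_s$ is a Lipschitz function of $(g_s^{(1)},\dots,g_s^{(L)})$. Let $\lambda_s$ be the image of the Haar measure under this function. It satisfies $T_2(K/N)$ for a constant $K$.

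The conditional law $\mu$ of $x$ satisfies $\mu_s\le e^{\Lambda_N}\lambda_s$. If $\Lambda_N=0$, then $\mu_s=\lambda_s$. In general, put $\rho_N=3\sqrt{K(1+\Lambda_N/N)}\le N^{o(1)}$, and let $A^{\rho_N}$ be the closed $\rho_N$-neighbourhood of a closed set $A$. If $\mu_s(A)>e^{-N}$, then $\lambda_s(A)\ge e^{-N-\Lambda_N}$, and \eqref{eq:marton} gives $\lambda_s(A^{\rho_N})\ge1-e^{-N}$. Hence
\[
\mu_s(A)\le\lambda_s(A^{\rho_N})+e^{-N}\qquad\text{for all closed }A .
\]
By Strassen's theorem \cite{Str}, $\mu_s$ and $\lambda_s$ are $\rho_N$-close.

We next check the moment hypothesis of Theorem~\ref{thm:dec}. The quantities $m_\Phi$ are now random, since they depend on the $X_j$. Conjugation by independent Haar local unitaries produces independent LUI families. So, by Theorem~\ref{thm:NP}(1) and closure under adjoints, $\E m_\Phi$ converges for every observable, and the limits are the moments of tensor free families. By Jensen's inequality, $m_{|\Phi|^2}\prec1$.

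Each of the countably many events $\{m_{|\Phi|^2}>N^{1/j}\}$ therefore has probability $O(N^{-C})$ for all $C$. Enumerate them and discard the first $j_N$, where $j_N\to\infty$ slowly enough. This leaves events $\Omega_N$ with $\mathbb P(\Omega_N^c)=O(N^{-C})$ for all $C$, such that every sequence of realizations chosen in $\Omega_N$ satisfies the hypotheses of Theorem~\ref{thm:dec}. Each bound in that theorem holds uniformly on $\Omega_N$, as one sees by choosing a nearly worst realization for each $N$. The contribution of $\Omega_N^c$ is negligible by \eqref{eq:basic} and Cauchy--Schwarz.

Thus $\Phi-m_\Phi\prec N^{-1/2}$, and $\Phi-m_\Phi\prec N^{-1}$ if $\Lambda_N=0$. Taking expectations completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
By (1), we may assume that all $g_s^{(i)}$ are independent Haar unitaries, independent of the $\W_N^{(i)}$. Let $\widetilde\V_N^{(i)}$ be obtained by conjugating the $\W_N^{(i)}$ with independent Haar elements of $U(N^r)$. By Theorem~\ref{thm:NP}(2) and (3), $\widetilde\V_N^{(i)}$ and $\V_N^{(i)}$ have the same limit tensor distribution for each $i$.

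Apply Theorem~\ref{thm:NP}(1) to the families equal to $\V_N^{(i)}$ for odd $N$ and to $\widetilde\V_N^{(i)}$ for even $N$. It shows that the joint limits of all partial transposes agree in the two models. Theorem~\ref{thm:NP}(2) now gives the conclusion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:groups}, sufficiency]
The joint law of the families is unchanged if we conjugate them by independent Haar elements $g^{(i)}$ of $G_N$. Then $g_s^{(1)},\dots,g_s^{(L)}$ are independent Haar elements of the $s$-th projection $G_{N,s}$. The preceding proofs used the density bound only to show that $\mu_s$ is $N^{o(1)}$-close to $\lambda_s$. So it suffices to couple the Haar measures of $G_{N,s}$ and $U(N)$ at distance at most $N^{o(1)}$.

Let $H=I_Q\oplus SU(Q^\perp)\subseteq G_{N,s}$, where $\dim Q=k_N$, and let $U$ be Haar distributed on $U(N)$. As a measurable function of $U|_Q$, choose a unitary $R$ that agrees with $U$ on $Q$ and is the identity on $(Q+UQ)^\perp$. By right invariance, $R^{-1}U$ is Haar distributed on $I_Q\oplus U(Q^\perp)$. Dividing one column of its $Q^\perp$-block by the determinant gives a Haar element $h$ of $H$, with $\operatorname{rank}(h-U)\le2k_N+1$.

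Let $y$ be an independent Haar element of $G_{N,s}$. Then $hy$ is Haar distributed on $G_{N,s}$, $Uy$ is Haar distributed on $U(N)$, and $\|hy-Uy\|_2\le2\sqrt{2k_N+1}$.
\end{proof}

\begin{remark}
The Haar measures on $O(N)$ and $SO(N)$ are $2$-close and have the same moments of degree less than $N$. The same proof therefore extends \cite[Theorem 7.6]{NP}, for families closed under adjoints and under the moment hypotheses made there, to arbitrarily dependent Haar orthogonal legs. In particular, local orthogonal invariance may be replaced there by invariance under $O^{\otimes r}$.
\end{remark}

\section{Optimality of the assumptions}\label{sec:sharp}

It is enough to treat $r=2$, since the examples can be tensored with identity matrices. Let $F$ be the flip on $\mathbb C^N\otimes\mathbb C^N$. The normalized tensor moments of $F$ are unbounded. We construct a family with bounded tensor moments from which $F$ can be recovered by inserting one particular matrix on the first leg.

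\begin{lemma}\label{lem:plant}
Let $X\in M_N(\mathbb C)^{\otimes2}$ have independent centred complex Gaussian entries of variance $N^{-2}$. Let $A\in M_N(\mathbb C)$ be Hermitian with $\Tr A=0$ and $\|A\|_2\le1$, and put $Y=(A\otimes I)XF$. Then every expected tensor moment of $\{X,Y,X^*,Y^*\}$ is $O(1)$.
\end{lemma}

\begin{proof}
Only invariants $\Tr_\ua$ with equally many starred and unstarred letters, say $m$ of each, have nonzero expectation. Name the four indices of each letter $a,b,c,d$ after the indices of the underlying entry $X_{ab,cd}$ to which they are attached. For $Y$ and $Y^*$, the index $a$ is attached through $A$. The indices of colour $1$ are $a,c$ in $X,X^*$, and $a,d$ in $Y,Y^*$.

Fix a term of the Wick expansion. Each pair of letters contributes $N^{-2}$ and four \emph{links} joining indices with the same name. The $a$-link carries one factor $A$ for each letter $Y$ or $Y^*$ in the pair. Call the pair \emph{mixed} if there is exactly one such letter. Links and wires form loops. A loop contributes $N$ if it carries no factor $A$, zero if it carries one, and at most $1$ in modulus otherwise. So it suffices to show that at most $2m+\#\ua$ loops carry no factor $A$.

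Let $\mathcal L$ be the vector space of real labellings of the indices that are constant along wires and links and vanish on the $a$-links of mixed pairs. The number of loops in question is at most $\dim\mathcal L$. Impose two linear conditions for each pair:
\begin{itemize}
\item for an unmixed pair, the two labels of colour $1$ agree, and the two labels of colour $2$ agree;
\item for a mixed pair, the labels of $b,c,d$ agree.
\end{itemize}
A labelling satisfying these $2m$ conditions is constant on each cycle of $\alpha_2$. Along a cycle of $\alpha_1$, it can change only at letters of mixed pairs. At such a letter, one label of colour $1$ is zero and the other equals a label of colour $2$. The labelling is thus determined by at most one number for each cycle of $\ua$. Hence $\dim\mathcal L\le2m+\#\ua$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3) and of the necessity in Corollary~\ref{cor:groups}]
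We may assume $\eps<1$. Let $P$ be the projection onto the first $k=\lfloor N^{\eps/2}\rfloor$ basis vectors $e_j$. Apply Lemma~\ref{lem:plant} with $A=k^{-1/2}(P-\frac kNI)$, and set
\[
\W_N^{(1)}=N^{-\eps/10}\{X,Y,X^*,Y^*\},\qquad \W_N^{(2)}=\{P\otimes I\}.
\]
All expected tensor moments of each family tend to $0$, so both satisfy the hypotheses of Theorem~\ref{thm:main}.

Let $g^{(1)},g^{(2)}$ be local unitaries independent of $X$, and suppose that $u=g_1^{(1)*}g_1^{(2)}$ satisfies
\begin{equation}\label{eq:near}
\|ue_j-e_j\|_2\le1/4\qquad(j\le k)
\end{equation}
almost surely. With $B=uPu^*$, we have $\Tr(AB)\ge\sqrt k\,(9/16-k/N)\ge\sqrt k/2$ for large $N$. The rotated families have the same joint tensor moments as $\W_N^{(1)}\cup\{B\otimes I\}$. Put $Z=N^{-\eps/5}X^*(B\otimes I)Y$. Since $\E XX^*=I$,
\[
\E\Tr(ZF)=N^{1-\eps/5}\,\E\Tr(BA)\ge cN^{1+\eps/20}
\]
for a constant $c>0$. Let $\Gamma=\mathrm{id}\otimes\top$. The matrix $F^\Gamma$ has trace norm $N$, so
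\[
|\Tr(ZF)|=|\Tr(Z^\Gamma F^\Gamma)|\le N\|Z^\Gamma\|\le N^{1+1/q}\big(\tr(Z^\Gamma Z^{\Gamma*})^q\big)^{1/(2q)}.
\]
Now $\tr(Z^\Gamma Z^{\Gamma*})^q=\tr_{\gamma,\gamma^{-1}}(Z,Z^*,\dots,Z,Z^*)$ with $\gamma=(1\,2\cdots2q)$, and this is a joint tensor moment of the two families. For $q>20/\eps$ its expectation tends to infinity. So the rotated families have no joint limit.

It remains to realize \eqref{eq:near}. Cover the unit sphere of $\mathbb C^N$ by $C^N$ sets of diameter at most $1/4$. With probability at least $C^{-kN}$, the first $k$ columns of a Haar unitary lie in one particular product of these sets. By left invariance, the event \eqref{eq:near} has Haar measure at least $C^{-kN}$, which exceeds $\exp(-N^{1+\eps})$ for large $N$. Take independent Haar unitaries and condition the first leg on \eqref{eq:near}. This proves Theorem~\ref{thm:main}(3).

Finally, suppose that $k_N\ge N^\eps$ for infinitely many $N$, and let $g^{(1)},g^{(2)}$ be independent Haar elements of $(I_{k_N}\oplus SU(N-k_N))^r$. The rotated families are independent and invariant under this group, and \eqref{eq:near} holds for those $N$. This proves the last assertion of Corollary~\ref{cor:groups}.
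\end{proof}

\begin{remark}\label{rmk:adjoint}
Closure under adjoints cannot be omitted, even for the diagonal action. All tensor moments of $X=N^3E_{12}\otimes E_{21}$ vanish, because $E_{12}$ is nilpotent. Let $X',X''$ be independent copies of $(U\otimes U)X(U\otimes U)^*$ with $U$ Haar distributed. Since $\Tr X=0$ and $\Tr(XF)=N^3$, Schur--Weyl duality gives
\[
\E X'=\frac{N^3}{N^2-1}\Big(F-\frac1NI\Big).
\]
Hence $\E\tr(X'X'')=N^4/(N^2-1)\to\infty$.
\end{remark}

\end{document}
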